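\documentclass[12pt]{amsart}
\usepackage{mathtools,amssymb,amsthm,fullpage,enumitem,hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\UU}{\mathbf{U}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Sol}{\mathcal{S}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\Gn}{\widetilde{G}}
\newcommand{\Hn}{\widetilde{H}}
\newcommand{\glh}{\widehat{\mathfrak{gl}}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Bes}{Bes}
\DeclareMathOperator{\ind}{ind}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
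\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Metaplectic branching laws and quantum affine superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 22E50; Secondary: 17B37, 20C08, 11F70}

\begin{abstract}
We determine the Gan--Gross--Prasad (Bessel) multiplicity spaces for all Iwahori-spherical representations of an $n$-fold metaplectic cover of $\GL_r(F)$, where $F$ is a non-archimedean local field. The parahoric-fixed vectors in the Bernstein--Zelevinsky derivatives of such a representation form a module for $U_q(\glh(r|n))$. We prove that the Bessel functionals on a pair of representations are the functionals on the tensor product of their two modules that are invariant under an explicit subalgebra. The odd root vectors enter through the coproduct and supply the extensions in the Bernstein--Zelevinsky filtration. This answers a question of Brubaker, Buciumas, Bump and Gustafsson. As an application, the multiplicities between non-generic theta representations and those of the next smaller group are $n$ times the Narayana numbers.

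For representations of arbitrary depth, on any tame cover or on $\GL_r(F)$ itself, we give an explicit finite complex that computes all $\Ext$ groups for the restriction to $\GL_{r-1}(F)$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Brubaker, Buciumas, Bump and Gustafsson \cite{BBBG} computed all Iwahori Whittaker functions on an $n$-fold cover $\Gn_r$ of $\GL_r(F)$ by a lattice model whose R-matrix belongs to the quantum affine superalgebra $U_q(\glh(r|n))$. Only the two even halves of this algebra were visible in the representation theory of $\Gn_r$, and they asked whether the whole of it has a meaning there \cite[\S4.3]{BBBG}. We show that it controls restriction to smaller groups. There are three results.

\begin{itemize}[label=$\boldsymbol{\cdot}$, leftmargin=*]
\item A branching law for every Bessel model and every pair of Iwahori-spherical representations, stated in terms of tensor products over $U_q(\glh(r|n))$ (Theorem~\ref{thm:main}).
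\item A $p$-adic interpretation of the entire supersymmetric R-matrix (Proposition~\ref{prop:R}), and a closed formula for the branching of theta representations (Corollary~\ref{cor:theta}).
\item A finite complex that computes the branching to $\GL_{r-1}$, with all higher $\Ext$ groups, in arbitrary depth and on every tame cover (Theorem~\ref{thm:depth}).
\end{itemize}

For irreducible representations $\pi$ of $\GL_r(F)$ and $\sigma$ of $\GL_{r-1}(F)$, the space $\Hom_{\GL_{r-1}}(\pi,\sigma)$ has dimension at most one \cite{AGRS}. Deciding when it is nonzero is the branching problem of Gan, Gross and Prasad \cite{GGP}, which Chan \cite{Chan} has solved for these groups. Prasad \cite{Prasad} asked the same question for the higher $\Ext$ groups.

On a cover multiplicity one fails, as it does for Whittaker models \cite{KP}, so there is a dimension to be computed. The available tool is the Bernstein--Zelevinsky filtration of $\pi$ \cite{BZ,KP,KLZ}. It gives the successive quotients of the restricted representation. It does not say how they are glued together, and the multiplicities depend on the gluing.

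\subsection{From Whittaker functionals to Bessel functionals}

For each $1\le d\le r$ there is a space $\Bes(\pi,\sigma)$ of Bessel functionals, attached to a genuine representation $\pi$ of $\Gn_r$ and an antigenuine representation $\sigma$ of $\Gn_{r-d}$. For $d=1$ it is $\Hom_{\Gn_{r-1}}(\pi,\sigma^\vee)$. For $d=r$ it is the space of Whittaker functionals studied in \cite{BBBG}.

Let $q^2$ be the cardinality of the residue field, and suppose that $\pi$ is generated by its Iwahori-fixed vectors. Then $U_q(\glh(r|n))$ acts on
\[
\F(\pi)\cong\bigoplus_{j=0}^r\ \bigoplus_{\mathbf d}\ (\pi^{(j)})^{J_{\mathbf d}}.
\]
Here $\pi^{(j)}$ is the $j$-th Bernstein--Zelevinsky derivative, $\mathbf d$ runs over the weak compositions of $r-j$ into $r$ parts, and $J_{\mathbf d}$ is the corresponding parahoric subgroup. The two even halves seen in \cite{BBBG} act on the extreme summands $j=0$ and $j=r$. The odd generators change $j$ by one. Our main theorem is an isomorphism
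\begin{equation}\label{eq:intro}
\Bes(\pi,\sigma)\cong\Hom_{\CC}\bigl({}^\omega\F(\sigma)\otimes\F(\pi),\C\bigr),
\end{equation}
where $\omega$ is a Chevalley automorphism. The \emph{color subalgebra} $\CC$ is generated by $U_q(\mathfrak{gl}_r)$ and one affine root vector $E$.

The odd part of the superalgebra is essential in \eqref{eq:intro}, although $\CC$ is even. The coproduct of $E$ contains products of two odd root vectors, and these terms are exactly the missing gluing data. To prove \eqref{eq:intro} we show that both sides are the solution space of the same recurrence relations. For representations of finite length these form an explicit finite linear system.

The system can be solved by hand for the theta representations of Kazhdan and Patterson. If $r>n$, then a theta representation of $\Gn_r$ has exactly $n$ Iwahori-spherical theta representations of $\Gn_{r-1}$ as quotients. Their multiplicities are
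\[
\binom nj\binom n{j-1},\qquad 1\le j\le n,
\]
which are $n$ times the Narayana numbers.

\subsection{Representations of arbitrary depth}

Beyond the Iwahori block we use the building of $\GL_{r-1}$. If $\pi$ has depth at most $\ell$, then the vectors fixed by certain congruence subgroups of level $\ell+1$ form a projective resolution of the part of $\pi|_{\Gn_{r-1}}$ of depth at most $\ell$. So every $\Ext$ group in Prasad's problem is the cohomology of an explicit finite complex, whose terms are $\Hom$ spaces for compact groups. In particular, every branching functional has a test vector of level $\ell+1$.

We note the limits of these results. Theorem~\ref{thm:main} concerns the Iwahori block of the covers used in \cite{BBBG}, and of the linear group. Theorem~\ref{thm:depth} has neither restriction, but it treats only $d=1$ and does not involve the superalgebra. For general irreducible representations both theorems reduce the multiplicity to finite linear algebra; we do not obtain a closed combinatorial rule.

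\subsection{Connections to other works}

The link between metaplectic Whittaker models and $U_q(\glh(n))$ was found in \cite{BBB}. It was extended to all Iwahori-spherical representations by Gao, Gurevich and Karasiewicz \cite{GGK1,GGK2}; see also \cite{BL,QD}. Lemma~\ref{lem:derivative} is a form of their description of the Gelfand--Graev module, and its linear case is due to Chan and Savin \cite{CS1}. As a functor on Hecke modules, $\F$ is the super version \cite{Flicker,KL} of the Schur--Weyl functor of Chari and Pressley \cite{CP}. What is new here is the relation between its tensor products and branching.

The mirabolic Hecke bimodule, which underlies restriction in the linear case, was studied geometrically in \cite{FGT}. Travkin and Yang \cite{TY} relate twisted Iwahori-level models to quantum supergroups at roots of unity. That is a different appearance of supersymmetry: our odd rank is the degree of the cover, and our $q$ is not a root of unity.

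Finite-dimensionality of the $\Ext$ groups is known for linear groups \cite{Prasad,AS}, and Chan and Savin proved their vanishing in positive degree for generic representations \cite{CS2}. Theorem~\ref{thm:depth} combines the resolutions of Schneider and Stuhler \cite{SS}, in the form given by Meyer and Solleveld \cite{MS}, with a descent in the building. The descent follows the method of Moy--Prasad \cite{MP} and DeBacker \cite{DB}, and uses the invariant theory of \cite{RS}. Lemma~\ref{lem:exchange} uses the standard device of root exchange \cite{GRS}.

\medskip
\noindent\textbf{Contents.}
Section~\ref{sec:quantum} derives recurrence relations for $\CC$-invariant functionals. Section~\ref{sec:padic} derives the same relations for Bessel functionals. Section~\ref{sec:main} proves the main theorem and its applications, and ends with the case of arbitrary depth.

\section{Invariants of the color subalgebra}\label{sec:quantum}

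\subsection{The superalgebra and its tensor modules}

Fix integers $m\ge2$ and $n\ge1$ and a real number $q>1$, and put $N=m+n$. As in \cite{BBBG}, we call the letters $1,\dots,m$ \emph{colors} and the letters $m+1,\dots,N$ \emph{scolors}. Put $q_a=q$ for a color and $q_a=-q^{-1}$ for a scolor.

Let $\UU$ be $U_q(\glh(m|n))$ at level zero, in the form used in \cite{KL}, where the super signs are absorbed into the Cartan part. It has generators $e_i,f_i$ and commuting generators $k_a^{\pm1}$, with indices modulo $N$. Writing $k_{ab}=k_ak_b^{-1}$, the relations are
\begin{gather*}
k_ae_ik_a^{-1}=q_a^{\delta_{a,i}-\delta_{a,i+1}}e_i,\qquad
k_af_ik_a^{-1}=q_a^{\delta_{a,i+1}-\delta_{a,i}}f_i,\\
e_if_j-f_je_i=\delta_{ij}\frac{k_{i,i+1}-k_{i+1,i}}{q-q^{-1}},
\end{gather*}
together with Serre relations. Of these we use only that $e_i$ and $e_j$ commute for $j\ne i\pm1$. The $k_a$ are grouplike, and
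\[
\Delta(e_i)=e_i\otimes1+k_{i,i+1}\otimes e_i,\qquad \Delta(f_i)=f_i\otimes k_{i+1,i}+1\otimes f_i .
\]
Define an automorphism $\omega$ of $\UU$ by
\[
\omega(k_a)=k_a^{-1},\quad \omega(e_i)=c_if_i,\quad \omega(f_i)=c_i^{-1}e_i,\qquad
c_i=\begin{cases}-q^{-1}&1\le i\le m,\\ 1&m<i\le N.\end{cases}
\]
It reverses the coproduct. So twisting a tensor product by $\omega$ reverses the order of its factors.

The affine Hecke algebra $\HH_r$ has generators $T_1,\dots,T_{r-1}$ satisfying the braid relations, and commuting generators $X_1^{\pm1},\dots,X_r^{\pm1}$, with
\[
T_i^2=1+(q-q^{-1})T_i,\qquad T_iX_iT_i=X_{i+1},\qquad T_iX_j=X_jT_i\quad(j\ne i,i+1).
\]
Let $\HH_r^0$ be the subalgebra generated by the $T_i$. Let $\V=V_m\oplus V_n$ have the letters as a basis, so that $\V^{\otimes r}$ has a basis of words. The element $T_i$ acts on the right, on the letters in positions $i$ and $i+1$, by
\begin{equation}\label{eq:T}
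(ab)T=\begin{cases}q_a(ab)&a=b,\\ (ba)&a>b,\\ (ba)+(q-q^{-1})(ab)&a<b.\end{cases}
\end{equation}

For an $\HH_r$-module $M$ put
\[
\F(M)=\V^{\otimes r}\otimes_{\HH^0_r}M .
\]
We let the letter $N+1$ in position $p$ stand for the letter $1$, with $X_p$ applied to $M$. On a single letter, $e_i$ sends $i+1$ to $i$ and $f_i$ sends $i$ to $i+1$, for $1\le i\le N$; they kill the other letters. The element $k_a$ multiplies the letter $a$ by $q_a$ and fixes the others. Through the iterated coproduct these rules make $\F(M)$ a $\UU$-module \cite{Flicker,KL}. For the affine node, the point is that $T_iX_iT_i=X_{i+1}$ makes \eqref{eq:T} valid for the letters $2,\dots,N+1$ as well.

\subsection{The color subalgebra}

For $m\le a<c\le N+1$ define root vectors by
\[
E_{a,a+1}=e_a,\qquad E_{a,c+1}=E_{ac}e_c+q\,e_cE_{ac}.
\]
The element $E=E_{m,N+1}$ joins the last color to the first color of the next period. Thus it plays the part of an affine Chevalley generator for the colors.

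\begin{definition}
The \emph{color subalgebra} $\CC\subset\UU$ is generated by $E$ and by the Hopf subalgebra $U_q(\mathfrak{gl}_m)=\langle k_a^{\pm1},e_i,f_i: 1\le a\le m,\ 1\le i<m\rangle$.
\end{definition}

\begin{lemma}\label{lem:coproduct}
We have
\[
\Delta(E_{ac})=E_{ac}\otimes1+k_{ac}\otimes E_{ac}+(1-q^2)\sum_{a<b<c}E_{ab}k_{bc}\otimes E_{bc}.
\]
On a single letter, $E_{ac}$ sends $c$ to $a$, and $\omega(E_{mc})$ sends $m$ to $-q^{c-m-2}$ times the letter $c$.
\end{lemma}

\begin{proof}
Use induction on $c$. In the inductive step $c$ is a scolor, so
\[
k_{bc}e_c=-q\,e_ck_{bc}\quad(a\le b<c),\qquad k_{c,c+1}E_{ac}=-q\,E_{ac}k_{c,c+1}.
\]
Also $e_c$ and $k_{c,c+1}$ commute with $E_{ab}$ for $b<c$. Expand $\Delta(E_{ac})\Delta(e_c)+q\Delta(e_c)\Delta(E_{ac})$. By the first relation, the term $e_c\otimes1$ contributes only $E_{a,c+1}\otimes 1$. The term $k_{c,c+1}\otimes e_c$ contributes the rest of the formula, the second relation giving the new summand $b=c$. The last two assertions follow at once from the recursive definition.
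\end{proof}

\subsection{Recurrence relations for invariant functionals}

Let $1\le d\le r\le m$. Let $M$ be an $\HH_r$-module and $M'$ an $\HH_{r-d}$-module. We index the scolors by $0,\dots,n-1$, so that $a$ stands for the letter $\underline a=m+1+a$. For $d\le j\le r$ put $s=r-j$, and consider pairs of scolor words
\[
\theta=(\theta_{s+1},\dots,\theta_r),\qquad \theta'=(\theta'_{s+1},\dots,\theta'_{r-d}).
\]
We write $|\theta|=j$, and $a\theta$ for the word obtained by placing $a$ in position $s$. Finally put
\[
L_s=T_1\cdots T_{s-1}T_{s-1}\cdots T_1,\qquad \bar T_s=T_{s-1}^{-1}\cdots T_1^{-1}.
\]

\begin{definition}
Let $\Sol(M,M')$ be the space of families of bilinear forms $\lambda_{\theta,\theta'}$ on $M\times M'$ with the following properties.
\begin{enumerate}[label=(R\arabic*)]
\item For $i<s$ we have $\lambda_{\theta,\theta'}(T_iu,w)=\lambda_{\theta,\theta'}(u,T_iw)$.
\item For $i>s$, the value $\lambda_{\theta,\theta'}(T_iu,w)$ is $-q^{-1}\lambda_{\theta,\theta'}(u,w)$ if $\theta_i=\theta_{i+1}$, and $\lambda_{s_i\theta,\theta'}(u,w)$ if $\theta_i>\theta_{i+1}$. The same holds for $\theta'$ and $w$.
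\item For $s\ge1$ we have
\[
q^n\lambda_{\theta,\theta'}(L_sX_1u,X_1w)=\lambda_{\theta,\theta'}(u,w)+(q^2-1)\sum_{a=0}^{n-1}q^a\,\lambda_{a\theta,a\theta'}(\bar T_su,\bar T_sw).
\]
\end{enumerate}
\end{definition}

For a functional $\Lambda$ on ${}^\omega\F(M')\otimes\F(M)$, write $\langle\mathbf b,w\mid\mathbf a,u\rangle$ for its value on $(\mathbf b\otimes w)\otimes(\mathbf a\otimes u)$.

\begin{proposition}\label{prop:quantum}
There is a natural isomorphism
\[
\Hom_{\CC}({}^\omega\F(M')\otimes\F(M),\C)\cong\Sol(M,M').
\]
It is given by $\lambda_{\theta,\theta'}(u,w)=\langle\mathbf c\theta',w\mid\mathbf c\theta,u\rangle$, where $\mathbf c$ is any strictly decreasing word of $s$ colors.
\end{proposition}

\begin{proof}
\emph{Invariance under $U_q(\mathfrak{gl}_m)$.} As a module for this subalgebra,
\[
\F(M)=\bigoplus_s\,(V_m^{\otimes s}\otimes V_n^{\otimes (r-s)})\otimes_{\HH^0_s\otimes\HH^0_{r-s}}M .
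\]
Let $(\ ,\ )$ be the bilinear form for which the words are orthonormal. The $T_i$ are self-adjoint for it. By our choice of the constants $c_i$ it is invariant on ${}^\omega V_m\otimes V_m$, and hence on ${}^\omega(V_m^{\otimes s})\otimes V_m^{\otimes s}$.

By Schur--Weyl duality \cite{Jimbo}, and since $s\le m$, the invariant functionals on the latter space are the maps $\zeta\otimes\xi\mapsto(\zeta,\xi h)$ with $h\in\HH_s^0$, and $h$ is unique. There are none for tensor powers of different degrees. For a strictly decreasing word $\mathbf c$, the number $(\mathbf c,\mathbf ch)$ is the coefficient of $1$ in $h$. This is a nondegenerate trace on $\HH_s^0$. So the coinvariants form the regular $\HH_s^0$-bimodule, and its unit is the class of $\mathbf c\otimes\mathbf c$, for any such $\mathbf c$.

It follows that the $U_q(\mathfrak{gl}_m)$-invariant $\Lambda$ correspond exactly to the families satisfying (R1) and (R2). Here (R2) is the tensor relation for the scolors.

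\emph{The equation for $E$.} Let $\mathbf c$ now be a strictly decreasing word of $s-1$ colors different from $1$ and $m$. Consider the vector
\begin{equation}\label{eq:test}
\bigl((m,\mathbf c,\theta')\otimes w\bigr)\otimes\bigl((N+1,\mathbf c,\theta)\otimes u\bigr).
\end{equation}
Since $\omega$ reverses the order of factors, the two initial letters are adjacent, in the middle of the tensor product. No other letter equals $1$ or $m$. So Lemma~\ref{lem:coproduct} shows that $E$ acts only on this middle pair, where it gives
\[
E\cdot(m\otimes(N+1))=-q^{n-1}\,(N+1)\otimes(N+1)+q^{-1}\,m\otimes m+(q^2-1)\sum_{a=0}^{n-1}q^{a-1}\,\underline a\otimes\underline a .
\]
By \eqref{eq:T} we have
\begin{align*}
(N+1,\mathbf c,\theta)\otimes u&=(\mathbf c,1,\theta)\otimes T_{s-1}\cdots T_1X_1u,\\
(\underline a,\mathbf c,\theta)\otimes u&=(\mathbf c,\underline a,\theta)\otimes\bar T_su,
\end{align*}
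and likewise for $w$. The words $(m,\mathbf c)$ and $(\mathbf c,1)$ are strictly decreasing. Using (R1), we see that $\Lambda\circ E$ vanishes on \eqref{eq:test} exactly when (R3) holds.

\emph{The vectors \eqref{eq:test} suffice.} Suppose that (R1)--(R3) hold, and put $\Phi=\Lambda\circ E$. Since $E$ is built from $e_m,\dots,e_N$, it commutes with $f_1,\dots,f_{m-1}$. Hence $\Phi\circ f_i=0$ for $i<m$.

Suppose that $\Phi$ is nonzero on a pair of words, tensored with some $w$ and $u$. By weights, the word for $M$ has one extra $1$ and the word for $M'$ has one extra $m$. Apart from these, each color $a$ occurs the same number $p_a$ of times in both words, and $\sum p_a\le r-2\le m-2$. Call a color $b$ \emph{free} if $1<b<m$ and $p_b=0$.

Suppose that $p_a>0$ and that $b=a\pm1$ is free. If $b=a+1$, change one $a$ to $b$ in the word for $M'$ and apply $f_a$. If $b=a-1$, change one $a$ to $b$ in the word for $M$ and apply $f_b$. In either case the result is a nonzero multiple of the original pair, plus pairs in which one unit has moved from $p_a$ to $p_b$. So $\Phi$ is nonzero on one of the latter.

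Since $\sum p_a\le m-2$, repeated moves of this kind lead to a pair with $p_1=p_m=0$ and all $p_a\le1$. After reordering the letters by \eqref{eq:T}, such a pair is of the form \eqref{eq:test}, where $\Phi$ vanishes. Thus $\Phi=0$.
\end{proof}

\section{Metaplectic Bessel functionals}\label{sec:padic}

\subsection{Metaplectic preliminaries}

Let $F$ have ring of integers $\oo$, uniformizer $\varpi$, and residue field $\ff$ of characteristic $p$ and cardinality $q^2\equiv1\pmod{2n}$. Put $G_r=\GL_r(F)$ and $K=\GL_r(\oo)$, and let $K^+$ be the first congruence subgroup. Let $U$ be the upper unipotent subgroup, $J\subset K$ the \emph{lower} Iwahori subgroup, and $J^+$ its pro-$p$ radical. We write $\varepsilon_{ij}(a)$ for elementary matrices and $s_i$ for the simple permutation matrices. For a compact subgroup $C$, averaging over $C$ is denoted by $\pp_C$.

Let $\Gn_r$ be the cover of \cite[\S4.1]{BBBG}. It is the Savin cover built from the $2n$-th power Hilbert symbol, and its commutators on the torus are given by the $n$-th power symbol and the dot product on $\Z^r$. For $n=1$ one may take $G_r$ itself.

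The cover splits compatibly over $K$ and over unipotent subgroups. The preimages of the two blocks of $G_a\times G_b$ commute, and they are copies of $\Gn_a$ and $\Gn_b$. Choose a lift $t_1$ of $\operatorname{diag}(\varpi,1,\dots,1)$, and let $t_1,\dots,t_r$ be its conjugates under permutation matrices.

The \emph{Iwahori block} consists of the smooth genuine representations generated by their $J$-fixed vectors. The functor $\pi\mapsto\pi^J$ is an equivalence from this block to modules over the Iwahori--Hecke algebra \cite{Savin,GGK1}. For $\pi$ in the block we recall the action of the pro-$p$ Iwahori--Hecke algebra \cite{GGK1}.

The projection to the normalized Jacquet module $\pi_U$ is bijective on $\pi^{J^+}$. Let $Y_i$ be the operator on $\pi^{J^+}$ that corresponds to $t_i^{-1}$, and put
\[
T_i=q^{-1}\sum_{a\in\ff}\varepsilon_{i+1,i}(a)\,s_i .
\]
Then $T_yu=q^{l(y)}\pp_{J^+}yu$ for every permutation $y$. The space $\pi^{J^+}$ is a sum of eigenspaces for characters $(\chi_1,\dots,\chi_r)$ of the diagonal torus of $K$. The operator $Y_i$ multiplies $\chi_i$ by a fixed character $\eta$ of $\ff^\times$ of order $n$, and $\eta(-1)=1$. The $Y_i$ commute, and
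\[
T_iY_iT_i=Y_{i+1},\qquad T_iY_j=Y_jT_i\quad(j\neq i,i+1).
\]
We have $T_i^2=1+(q-q^{-1})T_i$ where $\chi_i=\chi_{i+1}$, and $T_i^2=1$ elsewhere. Finally
\[
\pi^{J^+}=\bigoplus_{0\le\theta_i<n}Y^\theta\pi^J,\qquad Y^\theta=\prod_iY_i^{\theta_i}.
\]

Suppose that $u$ has $\chi_i=\chi_{i+1}$. From $T_i^{-1}Y_{i+1}=Y_iT_i$ we obtain by induction
\begin{equation}\label{eq:TY}
T_iY_{i+1}^au=Y_i^aT_iu\quad(0\le a<n),\qquad T_i^{-1}Y_{i+1}^nu=Y_i^nT_iu .
\end{equation}
Thus $T_i$ and $X_i=Y_i^n$ make $\pi^J$ an $\HH_r$-module. This is the Bernstein presentation of the Iwahori--Hecke algebra. We write $\F(\pi)=\F(\pi^J)$.

Fix a character $\psi$ of $F$ that is trivial on $\varpi\oo$ but not on $\oo$. Everything said about $\pi$ applies to antigenuine representations, with $\eta$ and $\psi$ inverted.

Let $C_s$ be the group generated by the $\varepsilon_{1i}(\oo)$ with $2\le i\le s$, and let $C_s^-$ be its transpose. Put $y_s=s_{s-1}\cdots s_1$. Then $C'_s=y_sC_s^-y_s^{-1}$ is generated by the $\varepsilon_{is}(\oo)$ with $i<s$.

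\begin{lemma}\label{lem:averages}
For $u\in\pi^{J^+}$ we have
\[
t_1^{-1}u=q^{r-1}\pp_{C_r}Y_1u,\qquad
\pp_{C_s^-}\pp_{C_s}u=q^{2-2s}L_su,\qquad
y_su=q^{s-1}\pp_{C'_s}\bar T_su .
\]
\end{lemma}

\begin{proof}
The two sides of the first identity are fixed by $t_1^{-1}J^+t_1$ and have the same image in $\pi_U$. Jacquet's lemma applies to this pro-$p$ Iwahori subgroup too, so they are equal. The formula for $T_y$ gives
\[
y_s\pp_{C_s}u=q^{1-s}T_{s-1}\cdots T_1u,\qquad \pp_{C_s^-}y_s^{-1}u=q^{1-s}T_1\cdots T_{s-1}u .
\]
Composing these gives the second identity. The third is the last equation applied to $\bar T_su$.
\end{proof}

\subsection{Derivatives}

For $s=r-j$, let $U_j\subset U$ consist of the matrices whose upper left $s\times s$ block is the identity. Give it the character $\psi_j(g)=\psi(\sum_{i>s}g_{i,i+1})$. The $j$-th derivative $\pi^{(j)}$ is the unnormalized space of $(U_j,\psi_j)$-coinvariants. It lies in the Iwahori block of $\Gn_s$. We write $[u]$ for the class of $u$, and $\pp_j$ for the projector onto the $\psi_j$-eigenspace of $U_j(\oo)$.

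Put $\gamma(c)=q^{-1}\sum_{b\in\ff^\times}\psi(b)\eta(b)^c$. Then $\gamma(0)=-q^{-1}$, and $\gamma(-c)=\overline{\gamma(c)}=\gamma(c)^{-1}$ for $c\not\equiv0 \pmod n$. If $i>s$ and $u\in\pi^{J^+}$ has $\chi_i/\chi_{i+1}=\eta^c$, then
\begin{equation}\label{eq:gauss}
\pp_jT_iu=\gamma(c)\,\pp_ju .
\end{equation}
Indeed, the term $a=0$ in $T_i$ is killed by $\pp_j$. For $a\ne0$ we have, in the relevant $\GL_2$,
\[
\varepsilon_{21}(a)s_1=\varepsilon_{12}(a^{-1})\operatorname{diag}(-a^{-1},a)\,\varepsilon_{21}(a^{-1}).
\]

For a scolor word $\theta=(\theta_{s+1},\dots,\theta_r)$ define
\[
\Gamma(\theta)=\prod_{i<i',\ \theta_i>\theta_{i'}}\gamma(\theta_i-\theta_{i'}).
\]
By \eqref{eq:TY} and \eqref{eq:gauss}, the vectors $\Gamma(\theta)\pp_jY^\theta u$, for $u\in\pi^J$, satisfy the relations (R2). For an antigenuine representation the factor is $\Gamma(\theta)^{-1}$.

\begin{lemma}[cf.\ \cite{GGK1,CS1}]\label{lem:derivative}
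The map $\theta\otimes u\mapsto\Gamma(\theta)[Y^\theta u]$ is an isomorphism
\[
V_n^{\otimes j}\otimes_{\HH^0_j}\pi^J\longrightarrow(\pi^{(j)})^J,
\]
where $\HH^0_j$ is generated by the $T_i$ with $i>s$.
\end{lemma}

\begin{proof}
Apply Jacquet's lemma to the parabolic subgroup of type $(s,j)$. It then suffices to show that, for $\rho$ in the Iwahori block of $\Gn_j$, the map $\rho^{J^+}\to\rho_{U,\psi}$ is onto, with kernel spanned by the relations \eqref{eq:gauss}.

Both sides are right exact in $\rho$. So we may assume that $\rho$ is induced from the lower Borel subgroup $B^-$, since such representations generate the block. Let $\rho_1\subset\rho^{J^+}$ consist of the functions supported on $B^-J^+$. Then $\rho^{J^+}=\bigoplus_yT_y\rho_1$, so $\rho_1$ spans the quotient by \eqref{eq:gauss}. The Jacquet integral over the open cell identifies $\rho_{U,\psi}$ with the inducing representation. On $\rho_1$ it is a nonzero multiple of evaluation at $1$, which is bijective.
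\end{proof}

\subsection{Recurrence relations for Bessel functionals}

Let $H=G_{r-d}$ be embedded in the upper left corner of $G_r$. Let $\sigma$ be an antigenuine representation in the Iwahori block of $\Hn=\Gn_{r-d}$.

\begin{definition}
The space $\Bes(\pi,\sigma)$ consists of the bilinear forms $\beta$ on $\pi\times\sigma$ such that
\[
\beta(gu,w)=\psi_d(g)\beta(u,w),\qquad \beta(hu,hw)=|\det h|^{(d-1)/2}\beta(u,w)
\]
for all $g\in U_{d-1}$ and $h\in\Hn$.
\end{definition}

For $d\le j\le r$, $u\in\pi^{J^+}$ and $w\in\sigma^{J^+}$, put $\beta_j(u,w)=\beta(\pp_ju,w)$.

\begin{lemma}\label{lem:exchange}
Let $s=r-j\ge1$. Suppose that $u$ and $w$ are torus eigenvectors whose characters $\chi_1$ are inverse to each other. Then
\begin{equation}\label{eq:step}
q\,\beta_j(L_sY_1u,Y_1w)=\beta_j(u,w)+(q^2-1)q^{2s-2}\,\beta_{j+1}(\bar T_su,\bar T_sw).
\end{equation}
\end{lemma}

\begin{proof}
Let $U_j'\subset U_j(\oo)$ be the subgroup with trivial first row, and let $\pp'_j$ be its $\psi_j$-projector. We evaluate $\beta(\pp'_ju,w)$ in two ways.

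\emph{First evaluation.} Put $u_{r+1}=\pp_j'u$. For $c=r,\dots,s+2$, let $u_c$ be the average of $u_{c+1}$ over $\varepsilon_{1c}(\oo)$. The commutator relations show inductively that $u_c$ has three properties:
\begin{itemize}[label=$\boldsymbol{\cdot}$, leftmargin=*]
\item it is a $\psi_j$-eigenvector for $U_j'$;
\item it is fixed by $\varepsilon_{1c'}(\oo)$ for $c'\ge c$;
\item it is fixed by $\varepsilon_{i1}(\oo)$ for $2\le i\le c-2$.
\end{itemize}

If $c>r-d+1$, then $\varepsilon_{1c}(\oo)\subset U_{d-1}$, so $\beta(u_{c+1},w)=\beta(u_c,w)$. For the remaining $j-d$ values of $c$, note that the commutator of $\varepsilon_{c-1,1}(a)$ and $\varepsilon_{1c}(b)$ acts on $u_{c+1}$ by $\psi(ab)$. The decomposition of $u_{c+1}$ into characters of $\varepsilon_{1c}(\oo)$ is therefore
\[
u_{c+1}=\sum_{a\in\ff}\varepsilon_{c-1,1}(a)\,u_c .
\]
Here $\varepsilon_{c-1,1}(a)$ lies in $H$ and fixes $w$, so $\beta(u_{c+1},w)=q^2\beta(u_c,w)$.

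Finally write $u_{s+2}=\sum_{a\in\ff}u^a$, where $\varepsilon_{1,s+1}(b)$ acts on $u^a$ by $\psi(ab)$. Then $u^0=\pp_ju$. The first torus coordinate permutes the other components, so $\beta(u^a,w)=\beta(u^1,w)$ for $a\ne0$. Since $u^1$ is fixed by $C_s^-$, we have $y_su^1=\pp_{j+1}y_su$. Now apply the third identity of Lemma~\ref{lem:averages} to $u$ and $w$. Both averages over $C'_s$ may be dropped, because $C_s'\subset H\cap U_{j+1}$. This gives
\[
\beta(u^1,w)=\beta(\pp_{j+1}y_su,y_sw)=q^{2s-2}\beta_{j+1}(\bar T_su,\bar T_sw).
\]
Hence $\beta(\pp_j'u,w)$ is $q^{2(j-d)}$ times the right side of \eqref{eq:step}.

\emph{Second evaluation.} The element $t_1$ lies in $\Hn$ and commutes with $\pp'_j$. By Lemma~\ref{lem:averages},
\begin{align*}
q^{d-1}\beta(\pp_j'u,w)&=\beta(\pp_j't_1^{-1}u,t_1^{-1}w)\\
&=q^{2r-d-2}\beta(\pp_j'\pp_{C_r}Y_1u,\pp_{C_{r-d}}Y_1w).
\end{align*}
The first argument is fixed by $C_{r-d}$, so the average in the second may be dropped. We have $\pp_j'\pp_{C_r}=\pp_j\pp_{C_s}$. Since $Y_1w$ is fixed by $C_s^-$, and $\GL_s(\oo)$ commutes with $\pp_j$, we may insert $\pp_{C_s^-}$. The last expression becomes
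\[
q^{2r-d-2}\beta_j(\pp_{C_s^-}\pp_{C_s}Y_1u,Y_1w)=q^{2j-d}\beta_j(L_sY_1u,Y_1w).
\]
Comparing the two evaluations gives \eqref{eq:step}.
\end{proof}

We now normalize away the Gauss sums. Let $\delta_b$ be the number of occurrences of $b$ in $\theta$ minus the number in $\theta'$, and put
\[
\kappa(\theta,\theta')=q^{-s(s-1)}\frac{\Gamma(\theta)}{\Gamma(\theta')}\prod_i\ \prod_{0\le b<\theta'_i}\gamma(\theta'_i-b)^{-\delta_b}.
\]
The double product depends only on the contents of the two words. Passing to $(a\theta,a\theta')$ does not change the $\delta_b$, and it multiplies $\Gamma(\theta)/\Gamma(\theta')$ by $\prod_{b<a}\gamma(a-b)^{\delta_b}$. Therefore
\begin{equation}\label{eq:kappa}
\kappa(a\theta,a\theta')=q^{2s-2}\kappa(\theta,\theta').
\end{equation}

\begin{proposition}\label{prop:padic}
For $\beta\in\Bes(\pi,\sigma)$, the forms
\[
\lambda_{\theta,\theta'}(u,w)=\kappa(\theta,\theta')\,\beta_j(Y^\theta u,Y^{\theta'}w),\qquad u\in\pi^J,\ w\in\sigma^J,
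\]
belong to $\Sol(\pi^J,\sigma^J)$.
\end{proposition}

\begin{proof}
For $i<s$, the operator $T_i=q\,\pp_{\varepsilon_{i+1,i}(\oo)}s_i\pp_{\varepsilon_{i+1,i}(\oo)}$ commutes with $\pp_j$ and is self-adjoint for $\beta$. This gives (R1).

Relation (R2) in the first variable was noted before Lemma~\ref{lem:derivative}. It holds in the second variable too, because $\beta(\pp_ju,w)$ is unchanged when $w$ is projected onto the $\psi_j^{-1}$-eigenspace of $U_j(\oo)\cap H$.

For (R3), apply \eqref{eq:step} to the pair $Y_1^aY^\theta u$, $Y_1^aY^{\theta'}w$, multiply by $q^a$, and sum over $0\le a<n$. For $0<a<n$ the operator $L_s$ fixes $Y_1^aY^\theta u$, since there $\chi_1$ differs from $\chi_2,\dots,\chi_s$. So the sum telescopes. By \eqref{eq:TY} we have $\bar T_sY_1^aY^\theta u=Y^{a\theta}\bar T_su$, and similarly for $w$. With \eqref{eq:kappa} this is (R3).
\end{proof}

\section{Main theorem and conclusions}\label{sec:main}

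\subsection{The main theorem}

\begin{maintheorem}\label{thm:main}
Let $1\le d\le r$ and $m\ge\max(r,2)$. Let $\pi$ be a genuine representation of $\Gn_r$ and $\sigma$ an antigenuine representation of $\Gn_{r-d}$, both generated by their Iwahori-fixed vectors. There are isomorphisms, natural in $\pi$ and $\sigma$,
\[
\Bes(\pi,\sigma)\cong\Sol(\pi^J,\sigma^J)\cong\Hom_{\CC}\bigl({}^\omega\F(\sigma)\otimes\F(\pi),\C\bigr).
\]
\end{maintheorem}

\begin{proof}
The second isomorphism is Proposition~\ref{prop:quantum}. We must show that the map of Proposition~\ref{prop:padic} is bijective. Both of its sides are left exact contravariant functors of $\sigma$, so we may assume that $\sigma$ is projective.

\emph{The filtration of $\Bes(\pi,\sigma)$.} Let $P_a\subset G_a$ be the mirabolic subgroup, with last row $(0,\dots,0,1)$. Let $\tau$ be the space of $(U_{d-1},\psi_d)$-coinvariants of $\pi$, a representation of the preimage of $P_{r-d+1}$. It has the Bernstein--Zelevinsky filtration \cite{BZ,KP}
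\[
\tau=\tau_d\supset\dots\supset\tau_{r+1}=0,\qquad
(\tau_j/\tau_{j+1})|_{\Hn}\cong\ind_{\Gn_s(U_j\cap H)}^{\Hn}\pi^{(j)}.
\]
Here $\tau_j$ consists of the $u$ such that $[gu]=0$ in $\pi^{(i)}$ for all $d\le i<j$ and all $g$ over $P_{r-d+1}$. The isomorphism sends $u$ to $h\mapsto[hu]$, and the compact induction is unnormalized.

Let $\Bes_j$ consist of the $\beta$ that vanish on $\tau_{j+1}\times\sigma$. Since $\sigma$ is projective, $\Bes_j/\Bes_{j-1}$ is the space of all equivariant forms on $(\tau_j/\tau_{j+1})\times\sigma$. By Frobenius reciprocity this is the space $D_j$ of forms $\mu$ on $\pi^{(j)}\times\sigma^{(j-d)}$ with
\[
\mu(g\xi,g\zeta)=|\det g|^{(d-1)/2+j-d}\mu(\xi,\zeta),\qquad g\in\Gn_s .
\]
The correspondence is given by integrating $|\det h|^{(1-d)/2}\mu([hu],[hw])$ over $G_s(U_j\cap H)\backslash H$.

\emph{The vectors $\pp_ju$.} Let $u\in\pi^{J^+}$. We claim that $\pp_ju$ maps into $\tau_j$, and that its image in $\tau_j/\tau_{j+1}$ is supported on $G_s(U_j\cap H)(K^+\cap H)$.

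This is clear for $j=d$, so let $j>d$. Suppose that $[h\pp_ju]\ne0$ in $\pi^{(i)}$, with $h\in\Hn$ and $d\le i\le j$. The integral points of column $r-d+1$ of $U$ act on $\pp_ju$ by $\psi$ of the superdiagonal entry. The whole column acts on $\pi^{(i)}$ in the same way if $i>d$, and trivially if $i=d$. Comparing the two actions, we find that $i>d$ and that the last row of $h$ is congruent to $(0,\dots,0,1)$ modulo $\varpi$. Thus $h\in P_{r-d}(K^+\cap H)$. Since $K^+$ fixes $\pp_ju$, we may repeat the argument with the next column. After $j-d$ steps we obtain $i=j$ and the stated support.

Consequently, if $\beta\in\Bes_j$ corresponds to $\mu\in D_j$, then $\beta_i=0$ for $i>j$, and
\begin{equation}\label{eq:top}
\beta_j(u,w)=\text{(a positive constant)}\cdot\mu([u],[w]).
\end{equation}

\emph{The filtration of $\Sol$.} Let $\Sol_j$ consist of the families with $\lambda_{\theta,\theta'}=0$ for $|\theta|>j$. We have just seen that $\Bes_j$ maps to $\Sol_j$. Take a family in $\Sol_j$, and divide its components with $|\theta|=j$ by $\kappa(\theta,\theta')$. By (R2) and Lemma~\ref{lem:derivative}, the result is a form on $(\pi^{(j)})^J\times(\sigma^{(j-d)})^J$. It satisfies (R1), and (R3) without its last term. Let $D_j'$ be the space of all forms with these two properties. We obtain an injection $\Sol_j/\Sol_{j-1}\to D_j'$.

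We claim that restriction to $J$-fixed vectors identifies $D_j$ with $D_j'$. This is clear for $s=0$. For $s\ge1$, both derivatives lie in Iwahori blocks. So an element of $D_j$ is the same as a form on $J$-fixed vectors for which every element of the Iwahori--Hecke algebra of $\Gn_s$ has a prescribed adjoint.

To find the adjoints, carry out the second evaluation of Lemma~\ref{lem:exchange} inside $\Gn_s$. It applies to any pair of representations, and it gives
\[
q^{d-1+2(j-d)}\mu(\xi,\zeta)=q^{2j-d}\mu(L_sY_1\xi,Y_1\zeta).
\]
Iterating $n$ times, we find that the adjoint of $X_1^{-1}$ is $q^nL_sX_1$. Each $T_i$ is self-adjoint. These elements and their inverses generate the algebra, which proves the claim.

By \eqref{eq:top}, the composite
\[
D_j\cong\Bes_j/\Bes_{j-1}\longrightarrow\Sol_j/\Sol_{j-1}\hookrightarrow D_j'
\]
is a nonzero multiple of this identification. So the middle map is bijective for every $j$, and the theorem follows.
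\end{proof}

\begin{remark}
Take $r=2$ and $n=d=1$, and let $X_1$ act on $\sigma^J$ by $x'$. A solution is a pair of functionals on $\pi^J$, where $\lambda_2$ is a Whittaker functional and
\[
\lambda_1\circ(qx'X_1-1)=(q^2-1)\lambda_2 .
\]
For $\pi=C^\infty(\mathbb P^1(F))$ and trivial $\sigma$, the kernel of $qx'X_1-1$ is spanned by the constant function, which $\lambda_2$ kills. The multiplicity is therefore $2$, in agreement with evaluation at $0$ and $\infty$.
\end{remark}

\subsection{R-matrices and derivatives}

For $x\in(\C^\times)^r$, let $I(x)$ be the unramified principal series with $I(x)^J=\HH_r\otimes_{\C[X^{\pm1}]}\C_x$. The $x_i$ are the $n$-th powers of its Langlands parameters, up to order and inversion. Let $\V(x_i)$ be the evaluation module, on which $X$ acts by $x_i$.

\begin{proposition}\label{prop:R}
For $\pi$ in the Iwahori block there is a natural isomorphism
\[
\F(\pi)\cong\bigoplus_{j,\mathbf d}(\pi^{(j)})^{J_{\mathbf d}},
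\]
where $\mathbf d$ runs over the weak compositions of $r-j$ into $m$ parts. Moreover $\F(I(x))=\V(x_1)\otimes\dots\otimes\V(x_r)$. For generic $x$, the intertwining operator $I(s_ix)\to I(x)$ acts on these spaces by a multiple of the R-matrix
\[
(x_i-x_{i+1})T_i+(q-q^{-1})x_{i+1}.
\]
\end{proposition}

\begin{proof}
The weight space $\mathbf d$ of $V_m^{\otimes s}$ is induced from the character $T_i\mapsto q$ of the parabolic subalgebra of type $\mathbf d$. Tensoring with it therefore extracts the $J_{\mathbf d}$-fixed vectors, and the first assertion follows from Lemma~\ref{lem:derivative}. The second holds because $I(x)^J$ is free of rank one over $\HH_r^0$. The displayed element sends the generator of $I(x)^J$ to an eigenvector of the $X_j$ with eigenvalue $s_ix$, so it gives the intertwiner.
\end{proof}

Put $v=q^{-2}$ and divide the R-matrix by $q$. Its entries are $x_i-vx_{i+1}$ for equal colors and $x_{i+1}-vx_i$ for equal scolors. For distinct letters they are $q^{-1}(x_i-x_{i+1})$, $(1-v)x_i$ and $(1-v)x_{i+1}$. Up to the twist and change of basis described there, these are the weights of \cite[\S2.4]{BBBG}. So the entries that mix colors with scolors describe the intertwining operators on the intermediate derivatives.

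\subsection{Theta representations}

Let $\Theta_r(x)$ be the representation whose $J$-fixed space is a line, with $T_i=q$ and $X_i=q^{2i-2}x$. These are the Iwahori-spherical theta representations of $\Gn_r$. Put
\[
b_j=\binom nj\binom n{j-d}.
\]

\begin{corollary}\label{cor:theta}
Let $d<r$. If $xx'=q^{-n-2(r-j-1)}$ for an integer $j$ with $d\le j<r$, then
\[
\dim\Bes(\Theta_r(x),\Theta_{r-d}(x'))=\max(b_r,b_j).
\]
For all other values of $xx'$ the dimension is $b_r$.
\end{corollary}

\begin{proof}
By (R2), the forms with $|\theta|=j$ amount to a functional $\lambda_j$ on a space of dimension $b_j$. This space has a basis of pairs $(A,B)$ of subsets of $\{0,\dots,n-1\}$, with $|A|=j$ and $|B|=j-d$. Relation (R1) is automatic, and (R3) becomes
\[
(q^{n+2s-2}xx'-1)\lambda_j=(q^2-1)q^{2-2s}\lambda_{j+1}\circ\Omega,
\]
where
\[
\Omega(A,B)=\sum_{a\notin A\cup B}q^{a-|A_{<a}|-|B_{<a}|}\,(A\cup\{a\},B\cup\{a\}).
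\]
If no coefficient on the left vanishes, then $\lambda_r$ is arbitrary and determines the rest. Otherwise exactly one coefficient vanishes, say for $j$. Then $\lambda_j$ is arbitrary, $\lambda_r$ must kill the image of $\Omega^{r-j}$, and these two determine the rest. The dimension is $b_j+b_r-\operatorname{rank}\Omega^{r-j}$.

The operator $\Omega$ preserves $A\setminus B$ and $B\setminus A$. Fix these two sets and rescale the basis. Then $\Omega$ is the raising operator of $U_q(\mathfrak{sl}_2)$ on a tensor power of $\C^2$, and $(A,B)$ has weight $2j-d-n$. This weight does not depend on the two fixed sets. Since $q$ is not a root of unity, $\Omega^{r-j}$ is injective in all blocks or surjective in all blocks. Its rank is therefore $\min(b_j,b_r)$.
\end{proof}

Taking $d=1$ and $r>n$ gives the Narayana multiplicities of the introduction.

\subsection{Arbitrary depth}

In this subsection $r\ge2$, $G=G_r$ and $H=G_{r-1}$. We let $\Gn$ be \emph{any} central extension of $G$ by a finite cyclic group of order prime to $p$, possibly trivial, and all representations are smooth and genuine. Pro-$p$ subgroups of $G$ lift uniquely to $\Gn$.

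Fix an integer $\ell\ge0$. A representation has \emph{depth at most $\ell$} if it is generated by the vectors fixed by the principal congruence subgroup of level $\ell+1$. These representations form a direct factor of the category \cite{BD}.

Let $\mathcal X$ be the simplicial complex whose $i$-simplices are the chains of lattices
\[
\Lambda_0\supsetneq\dots\supsetneq\Lambda_i\supseteq\varpi\Lambda_0
\]
in $F^{r-1}$. There are $\binom{r-1}i$ orbits of $i$-simplices under $H$. The stabilizer $H_\Sigma$ of a simplex $\Sigma$ is compact and fixes its vertices. Put
\[
K_\Lambda=1+\varpi^{\ell+1}\End(\Lambda\oplus\oo)\subset G .
\]
Let $\pi^\Sigma$ be the space of vectors fixed by $K_\Lambda$ for all vertices $\Lambda$ of $\Sigma$. For a representation $\sigma$ of $\Hn$, define $\sigma^\Sigma$ in the same way using $K_\Lambda\cap H$.

\begin{maintheorem}\label{thm:depth}
Let $\pi$ be a representation of $\Gn$ of depth at most $\ell$. The chain complex
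\[
0\to\bigoplus_{\dim\Sigma=r-1}\pi^\Sigma\to\dots\to\bigoplus_{\dim\Sigma=0}\pi^\Sigma
\]
is a projective resolution of the summand of $\pi|_{\Hn}$ of depth at most $\ell$. Hence, if $\sigma$ has depth at most $\ell$, then $\Ext^i_{\Hn}(\pi,\sigma)$ is the $i$-th cohomology of the complex
\[
C^i=\bigoplus_{\substack{\Sigma\bmod H\\ \dim\Sigma=i}}\Hom_{\Hn_\Sigma}(\pi^\Sigma,\sigma^\Sigma).
\]
In particular, a nonzero element of $\Hom_{\Hn}(\pi,\sigma)$ is nonzero on $\pi^{K_\Lambda}$ for every lattice $\Lambda$.
\end{maintheorem}

For admissible $\pi$ and $\sigma$ the spaces $C^i$ are finite-dimensional.

\begin{proof}
\emph{Exactness.} The map $\Lambda\mapsto[\Lambda\oplus\oo]$ identifies $\mathcal X$ with a subcomplex of the building of $\mathrm{PGL}_r(F)$. It is convex, because any two of its simplices lie in an apartment contained in it.

We use \cite[Theorem~2.4]{MS}. It concerns idempotents $\pp_x$ on a vector space, indexed by the vertices. Assume that they commute for adjacent vertices, and that $\pp_x\pp_z\pp_y=\pp_x\pp_y$ whenever $z$ is adjacent to $x$ and lies in the convex hull of $x$ and $y$. The theorem says that the associated chain complex of a convex subcomplex is a resolution of the sum of the images of the $\pp_x$.

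Averaging over the congruence subgroups $K_x$ satisfies these conditions. Indeed $K_xK_z$ is a pro-$p$ group for adjacent vertices. In the second condition $K_z=(K_z\cap K_x)(K_z\cap K_y)$, by the Iwahori factorization in a common apartment. Both facts hold in the cover, since they take place inside pro-$p$ groups.

Thus our complex resolves $\pi_{\mathcal X}=\sum_\Lambda\pi^{K_\Lambda}$. Its terms are compactly induced from the groups $\Hn_\Sigma$, so they are projective, and they have depth at most $\ell$. It remains to show that an $\Hn$-map $\phi:\pi\to\sigma$ that kills $\pi_{\mathcal X}$ is zero, when $\sigma$ has depth at most $\ell$.

\emph{A minimal vector.} A point $x$ of $\mathcal X$ is a norm on $F^{r-1}$. We extend it to $F^r$ so that the last basis vector $\epsilon_r$ is orthogonal to $F^{r-1}$ and has norm one. Let $G_{x,\rho}$ and $G_{x,\rho+}$ be the Moy--Prasad subgroups \cite{MP}. The group $G_{x,\ell+}$ contains $K_\Lambda$ for each vertex $\Lambda$ of the smallest simplex containing $x$. So $\phi$ kills its fixed vectors.

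Suppose that $\phi\neq0$. Choose $(x,\rho)$ such that $\phi$ is nonzero on the vectors fixed by $G_{x,\rho+}$, with $\rho$ minimal. The minimum exists because $H$ has a compact fundamental domain on $\mathcal X$, and $G_{x,\rho+}\subset G_{x',\rho'+}$ for all $(x',\rho')$ near $(x,\rho)$. Then $\rho>\ell$, and we may choose an eigenvector $u$ of the abelian group $G_{x,\rho}/G_{x,\rho+}$ with $\phi(u)\neq0$.

Its character has the form $1+Z\mapsto\psi(\operatorname{tr}\Xi Z)$. The matrix $\Xi$ induces an endomorphism $\bar\Xi$ of degree $-\rho$ of the graded space associated with the norm $x$, a free module over $\ff[\varpi^{\pm1}]$. Write
\[
\bar\Xi=\begin{pmatrix}A&b\\ c&a\end{pmatrix}
\]
according to $F^r=F^{r-1}\oplus F\epsilon_r$.

Since $\pi$ has depth at most $\ell$, the character of $u$ is trivial on the intersection of $G_{x,\rho}$ with some conjugate of $K_\Lambda$. So $\Xi$ may be chosen in a conjugate of $\varpi^{-\ell}\mathrm{Mat}_r(\oo)$. As $\rho>\ell$, its characteristic polynomial shows that $\bar\Xi$ is nilpotent. The same argument for $\phi(u)\in\sigma$ shows that $A$ is nilpotent.

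\emph{Descent.} For an indeterminate $z$ we have
\[
\det(1-z\bar\Xi)=\det(1-zA)\bigl(1-za-z^2c(1-zA)^{-1}b\bigr).
\]
Hence $a=0$ and $cA^ib=0$ for all $i$. The graded submodule $W$ spanned by the $A^ib$ is stable under $A$ and killed by $c$. Choose a homogeneous basis consisting of a basis of $W$, then $\epsilon_r$, then a completion within the graded space of $F^{r-1}$. Since $A$ is nilpotent, we can do this so that $\bar\Xi$ is strictly triangular. Lift it to an orthogonal basis for $x$.

Now change the valuations of these basis vectors by small amounts that are strictly monotone in their order, leaving that of $\epsilon_r$ fixed. This gives a point $y$ of $\mathcal X$. For the right direction of monotonicity, $\Xi$ has depth greater than $-\rho$ at $y$. For $y$ near $x$ we have $G_{y,\rho}\subset G_{x,\rho}$, and the character of $u$ is then trivial on $G_{y,\rho}$. So $u$ is fixed by $G_{y,\rho}$, which equals $G_{y,\rho'+}$ for some $\rho'<\rho$. This contradicts the minimality of $\rho$.
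\end{proof}

\begin{thebibliography}{99}

\bibitem{AGRS} A.~Aizenbud, D.~Gourevitch, S.~Rallis and G.~Schiffmann, \emph{Multiplicity one theorems}, Ann. of Math. 172 (2010).

\bibitem{AS} A.~Aizenbud and E.~Sayag, \emph{Homological multiplicities in representation theory of $p$-adic groups}, Math. Z. 294 (2020).

\bibitem{BD} J.~Bernstein (written by P.~Deligne), \emph{Le ``centre'' de Bernstein}, in: Repr\'esentations des groupes r\'eductifs sur un corps local, Hermann, 1984.

\bibitem{BZ} I.~N. Bernstein and A.~V. Zelevinsky, \emph{Induced representations of reductive $p$-adic groups I}, Ann. Sci. \'Ec. Norm. Sup\'er. 10 (1977).

\bibitem{BBB} B.~Brubaker, V.~Buciumas and D.~Bump, \emph{A Yang--Baxter equation for metaplectic ice}, Commun. Number Theory Phys. 13 (2019).

\bibitem{BBBG} B.~Brubaker, V.~Buciumas, D.~Bump and H.~P.~A. Gustafsson, \emph{Metaplectic Iwahori Whittaker functions and supersymmetric lattice models}, arXiv preprint, 2020.

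\bibitem{BL} V.~Buciumas and C.-J. Lai, \emph{Quantum wreath products and $p$-adic general linear group}, arXiv:2602.20817.

\bibitem{Chan} K.~Y. Chan, \emph{Quotient branching law for $p$-adic $(\GL_{n+1},\GL_n)$ I: generalized Gan--Gross--Prasad relevant pairs}, arXiv:2212.05919.

\bibitem{CS1} K.~Y. Chan and G.~Savin, \emph{Bernstein--Zelevinsky derivatives: a Hecke algebra approach}, Int. Math. Res. Not. (2019).

\bibitem{CS2} K.~Y. Chan and G.~Savin, \emph{A vanishing Ext-branching theorem for $(\GL_{n+1}(F),\GL_n(F))$}, Duke Math. J. 170 (2021).

\bibitem{CP} V.~Chari and A.~Pressley, \emph{Quantum affine algebras and affine Hecke algebras}, Pacific J. Math. 174 (1996).

\bibitem{DB} S.~DeBacker, \emph{Homogeneity results for invariant distributions of a reductive $p$-adic group}, Ann. Sci. \'Ec. Norm. Sup\'er. 35 (2002).

\bibitem{FGT} M.~Finkelberg, V.~Ginzburg and R.~Travkin, \emph{Mirabolic affine Grassmannian and character sheaves}, Selecta Math. 14 (2009).

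\bibitem{Flicker} Y.~Z. Flicker, \emph{Affine quantum super Schur--Weyl duality}, Algebr. Represent. Theory 23 (2020).

\bibitem{GGP} W.~T. Gan, B.~H. Gross and D.~Prasad, \emph{Branching laws for classical groups: the non-tempered case}, Compos. Math. 156 (2020).

\bibitem{GGK1} F.~Gao, N.~Gurevich and E.~Karasiewicz, \emph{Genuine pro-$p$ Iwahori--Hecke algebras, Gelfand--Graev representations, and some applications}, arXiv:2204.13053.

\bibitem{GGK2} F.~Gao, N.~Gurevich and E.~Karasiewicz, \emph{Genuine Gelfand--Graev functor and the quantum affine Schur--Weyl duality}, arXiv preprint, 2022.

\bibitem{GRS} D.~Ginzburg, S.~Rallis and D.~Soudry, \emph{The descent map from automorphic representations of $\GL(n)$ to classical groups}, World Scientific, 2011.

\bibitem{Jimbo} M.~Jimbo, \emph{A $q$-analogue of $U(\mathfrak{gl}(N+1))$, Hecke algebra, and the Yang--Baxter equation}, Lett. Math. Phys. 11 (1986).

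\bibitem{KLZ} E.~Kaplan, E.~Lapid and J.~Zou, \emph{Classification of irreducible representations of metaplectic covers of the general linear group over a non-archimedean local field}, Represent. Theory 27 (2023).

\bibitem{KP} D.~A. Kazhdan and S.~J. Patterson, \emph{Metaplectic forms}, Publ. Math. IH\'ES 59 (1984).

\bibitem{KL} J.-H. Kwon and S.-M. Lee, \emph{Super duality for quantum affine algebras of type A}, Int. Math. Res. Not. (2022).

\bibitem{MS} R.~Meyer and M.~Solleveld, \emph{Resolutions for representations of reductive $p$-adic groups via their buildings}, J. Reine Angew. Math. 647 (2010).

\bibitem{MP} A.~Moy and G.~Prasad, \emph{Unrefined minimal $K$-types for $p$-adic groups}, Invent. Math. 116 (1994).

\bibitem{Prasad} D.~Prasad, \emph{Ext-analogues of branching laws}, Proceedings of the ICM, Rio de Janeiro, 2018.

\bibitem{QD} \emph{Quantum and $\imath$quantum dualities for metaplectic Gelfand--Graev spaces}, arXiv:2612.16767.

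\bibitem{RS} S.~Rallis and G.~Schiffmann, \emph{Multiplicity one conjectures}, arXiv:0705.2168.

\bibitem{Savin} G.~Savin, \emph{On unramified representations of covering groups}, J. Reine Angew. Math. 566 (2004).

\bibitem{SS} P.~Schneider and U.~Stuhler, \emph{Representation theory and sheaves on the Bruhat--Tits building}, Publ. Math. IH\'ES 85 (1997).

\bibitem{TY} R.~Travkin and R.~Yang, \emph{Iwahori Gaiotto conjecture for cotangent type}, arXiv:2610.08243.

\end{thebibliography}

\end{document}
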